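\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\logstar}{\log^*}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\Ori}{\mathcal{O}}

\title{Coloring with Bounded Neighborhood Independence:\\ A Near-Linear Palette in Linial's Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial's algorithm colors a graph of maximum degree $\Delta$ with $O(\Delta^2)$ colors in the optimal $O(\logstar n)$ rounds. We show that on graphs of bounded neighborhood independence, such as claw-free graphs, $O(\Delta^{1+\eps})$ colors suffice in the same time, for every fixed $\eps>0$. The algorithm is deterministic and adds only $\log(1/\eps)+O(1)$ rounds to Linial's. The previous algorithm for this palette, by Barenboim and Elkin [PODC'11], adds a number of rounds that is at least logarithmic in $\Delta$.

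The result follows from a new color reduction for oriented graphs. If every node has at most $\beta$ outneighbors, and no $\theta+1$ of them are pairwise non-adjacent, then $T+1$ rounds turn an $m$-coloring into a coloring with $O\big(\beta^{1+2^{-T}}(\theta\log\beta)^{O(T)}\log m\big)$ colors. The case $T=0$ is Linial's reduction. Each further round sends one bit per edge and halves the excess in the exponent. As a second application, disk graphs of clique number $\omega$ and arbitrary degree can be colored with $O(\omega^{1+\eps})$ colors in $O(\logstar n)$ rounds, if each node knows its radius.
\end{abstract}

\section{Introduction}

Coloring a network with a number of colors that depends only on its maximum degree $\Delta$ takes $\Omega(\logstar n)$ rounds in the LOCAL model,\footnote{The network is an $n$-node graph whose nodes have distinct $O(\log n)$-bit identifiers. In each synchronous round, a node may send a message to each neighbor, also if the edges carry an orientation. Messages are unbounded in LOCAL and have $O(\log n)$ bits in CONGEST. All our algorithms are deterministic, and nodes know the parameters named in the respective statement.} even on cycles \cite{Lin92}. This leads to a basic question: \emph{How small can the palette be if we insist on the optimal time $O(\logstar n)$, with no additional dependence on $\Delta$?}

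Linial \cite{Lin92} achieved $O(\Delta^2)$ colors, and Szegedy and Vishwanathan \cite{SV93} lowered his runtime to $\frac12\logstar n+O(1)$. Later work obtained smaller palettes by spending more time. For instance, $O(\Delta^{1+\eps})$ colors are possible with $O(\Delta^{(1-\eps)/2})$ additional rounds \cite{Mau21}, and $\Delta+1$ colors with $O(\sqrt\Delta)$ additional rounds \cite{FK26}.

The main graph class on which much faster algorithms are known is defined by a local condition. The \emph{neighborhood independence} $\theta$ of a graph is the largest number of pairwise non-adjacent neighbors of a single node. Claw-free graphs have $\theta\le2$, and line graphs of rank-$r$ hypergraphs have $\theta\le r$. Graphs of bounded growth have $\theta=O(1)$ as well. Barenboim and Elkin initiated the study of distributed coloring for bounded $\theta$, and their result is the closest to ours.

\begin{theorem}[{\cite[Thm.~4.8]{BE11}}]\label{thm:BE}
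For every constant $\eps>0$, graphs of bounded neighborhood independence can be colored with $O(\Delta^{1+\eps})$ colors in $O\big(\log\Delta\cdot\frac{\logstar\Delta}{\log\logstar\Delta}\big)+\frac12\logstar n$ rounds.
\end{theorem}

Their algorithm splits the graph recursively with defective colorings. A split into $p$ parts costs $O(p^2)$ rounds and lowers the degree by a factor $\Theta(p)$, so no choice of $p$ brings the total below order $\log\Delta$. Subsequent algorithms for this class \cite{Kuh20,FK24,FK25} reach $\Delta+1$ colors, but they are slower. We know of no published algorithm for the class that uses $\Delta^{2-\eps}$ colors in $O(\logstar n)$ rounds. Thus the optimal exponent of the palette at this speed was only known to lie between $1$ and $2$. We show that it is $1$.

\subsection{Our Contribution}

Our main result is a color reduction for oriented graphs. It constrains only the outneighborhoods, and indegrees may be arbitrary.

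\begin{theorem}[Color Reduction]\label{thm:main}
Let $G$ be an oriented graph with a proper $m$-coloring and outdegree at most $\beta$, where $m,\beta\ge2$. Suppose that the outneighbors of every node induce a graph of independence number at most $\theta$, where $\theta\ge1$. Let $t=\lfloor2\theta\ln\beta\rfloor+3$. For every integer $T\ge0$, a proper coloring with
\[
O\big(\beta^{1+2^{-T}}\cdot t^{2T}\cdot\log m\big)
\]
colors can be computed in $T+1$ rounds. The hidden constant is absolute. Nodes send their input colors in the first round, and one bit is sent per edge in each later round.
\end{theorem}

For constant $\theta$ and $m=\mathrm{poly}(\beta)$, and up to polylogarithmic factors, one round gives $\beta^2$ colors, two rounds give $\beta^{3/2}$, three rounds give $\beta^{5/4}$, and so on. Running this reduction after Linial's algorithm removes the dependence on $\Delta$ from Theorem~\ref{thm:BE}.

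\begin{theorem}[Bounded Neighborhood Independence]\label{thm:bni}
Consider graphs of maximum degree $\Delta\ge4$ and neighborhood independence at most $\theta$.
\begin{enumerate}
\item For every $\eps\in(0,1)$ there is a $\delta>0$ such that, if $\theta=O(1)$ or $\theta\le\Delta^\delta$, an $O(\Delta^{1+\eps})$-coloring can be computed in $\frac12\logstar n+\log(1/\eps)+O(1)$ rounds.
\item If $\theta=\Delta^{o(1)}$, a $\Delta^{1+o(1)}$-coloring can be computed in $O(\logstar n)$ rounds.
\item For any $\theta$, a coloring with $\Delta\cdot(\theta\log\Delta)^{O(\log\log\Delta)}$ colors can be computed in $\frac12\logstar n+\log\log\Delta+O(1)$ rounds.
\end{enumerate}
These bounds are for LOCAL. They hold in CONGEST with $O(\logstar n)$ in place of $\frac12\logstar n$.
\end{theorem}

In Part~2, the runtime is asymptotically optimal, and so is the exponent of the palette, because $K_{\Delta+1}$ has $\theta=1$. The algorithm does not need neighborhoods to be covered by few cliques. It does not reach $O(\Delta)$ colors, and it gives no improvement when $\theta$ is close to $\Delta$. Theorem~\ref{thm:main} has two more consequences.
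\begin{itemize}
\item \textbf{Disk graphs and chordal graphs (Cor.~\ref{cor:disks}).} Intersection graphs of balls in a fixed dimension can be colored with $O(\omega^{1+\eps})$ colors in $O(\logstar n)$ rounds if nodes know their radii. Here $\omega$ is the clique number, and the degree is unrestricted. The same holds for chordal graphs oriented along a perfect elimination ordering. Linial's algorithm gives $O(\omega^2)$ colors in both settings.
\item \textbf{Local computation (Appendix~\ref{app:explicit}).} For constant $\theta$, the $O(\Delta^{1+\eps})$-coloring can be computed with an explicit set system and polynomial local computation, at the price of $2\log(1/\eps)+O(1)$ additional rounds instead of $\log(1/\eps)+O(1)$.
\end{itemize}

\subsection{Technical Overview}

In Linial's reduction, each input color comes with a set of candidate output colors. A node picks a candidate that belongs to none of its outneighbors. This works if the candidate sets form a \emph{cover-free family}, that is, no $\beta$ of them cover another one. For large $m$, such families need a nearly quadratic ground set.

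We use much smaller candidate sets, so the outneighbors of a node may well cover all its candidates. It can even happen that this occurs at every node. Our algorithm keeps the candidate sets fixed and \emph{changes the orientation}, until every node has an uncovered candidate. The direction of an edge only records which endpoint is responsible for avoiding the other one.

To measure progress, let $\Cov(S)$ be the set of input colors whose candidates are covered to a noticeable extent by other colors from $S$. Cover-freeness essentially asks that $\Cov(S)$ be empty. We only ask that it be smaller than $S$ by a factor larger than $\beta^{1/k}$, which is possible over a ground set of size about $\beta^{1+1/k}$. Then $k$ applications of $\Cov$ annihilate every outneighborhood. We call an orientation \emph{safe at depth $k$} if no node's color arises from $k$ applications of $\Cov$ to the colors of the node and its outneighbors. The input orientation is safe at depth $k$, and safety at depth $1$ lets all nodes choose their colors.

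The key step is that \emph{one round halves the depth}. Suppose that we have safety at depth $2k$, and consider an input arc from $x$ to $y$. Node $y$ takes responsibility for it if the color of $x$ arises in $k$ steps from the current outneighborhood of $y$. These arcs are harmless for $y$ at depth $k$, since otherwise $y$ would have been unsafe at depth $2k$. Node $x$ keeps the remaining arcs. For each of their heads $y$, the \emph{entire outneighborhood of $y$} is harmless for $x$ at depth $k$. By bounded independence, $O(\theta\log\beta)$ of these outneighborhoods contain all the heads. A union of so few harmless sets is still harmless, once we relax the meaning of ``noticeable extent'' by the same factor.

Several ingredients are known. Fixing a set system offline and then descending through a hierarchy of relaxed conditions, one level per round, is the method of Fraigniaud, Heinrich and Kosowski \cite{FHK16} and of Maus and Tonoyan \cite{MT20}. Their hierarchies yield list colorings with a quadratic dependence on $\beta$. The shrinking of heavily covered sets is a familiar property of expanders, used for example in membership data structures \cite{BMRV02,TS02}. Barenboim and Elkin \cite{BE11} used bounded independence to turn a bound on outdegrees into a bound on degrees, and our covering lemma is the standard greedy domination argument in the same spirit. The new part is the notion of depth and the reorientation rule that halves it.

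\subsection{Further Related Work}

For \textbf{bounded neighborhood independence}, $O(\Delta)$ colors can be obtained in $O(\Delta^\eps+\logstar n)$ rounds \cite{BE11}. The dependence on $\Delta$ for $\Delta+1$ colors was lowered to $2^{O(\sqrt{\log\Delta})}$ by Kuhn \cite{Kuh20}. Fuchs and Kuhn improved it to $(\log\Delta)^{O(\log\log\Delta)}$ \cite{FK24}, and then to $(\log\Delta)^{O(\log\log\Delta/\log\log\log\Delta)}$ \cite{FK25}.

More is known for \textbf{subclasses}. Graphs of bounded growth can be $(\Delta+1)$-colored in $O(\logstar n)$ rounds \cite{SW10}. That class restricts independent sets in balls of every radius, whereas we restrict only neighborhoods. Balliu, Brandt, Kuhn and Olivetti \cite{BBKO22} compute $(2\Delta-1)$-edge colorings in $O(\log^{12}\Delta+\logstar n)$ rounds, by a method specific to line graphs. Graphs in which every node lies in few maximal cliques are treated in \cite{BEM17}.

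For acyclic orientations, the hypothesis of Theorem~\ref{thm:main} is known as bounded \textbf{inductive independence} \cite{YB12}. Distributed coloring of unit disk graphs is studied in \cite{EJM21}, and of chordal graphs without a given ordering in \cite{KZ18}. On the side of \textbf{lower bounds}, one-round reductions in general graphs need a nearly quadratic palette \cite{SV93,KW06}, and a two-round lower bound for $\Delta+1$ colors appears in \cite{K26}.

\subsection{Roadmap}

Section~\ref{sec:setup} defines the covering operator and safe orientations, and recovers Linial's reduction from them. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} derives the applications, and Section~\ref{sec:discussion} lists remarks and open problems.

\section{Basic Setup and the One-Round Case}\label{sec:setup}

We write $[m]=\{1,\dots,m\}$, and $\log$ has base $2$. The input coloring is $\varphi:V\to[m]$.

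\subsection{The Covering Operator}

Fix functions $h_1,\dots,h_s:[m]\to[q]$. The \emph{candidates} of an input color $a$ are the $s$ pairs $(i,h_i(a))$, so the output palette is $[s]\times[q]$. A set $S\subseteq[m]$ \emph{covers $a$ at index $i$} if $h_i(a)=h_i(b)$ for some $b\in S\setminus\{a\}$. For a threshold $\gamma>0$, let
\[
\Cov_\gamma(S)=\{a\in[m] : S\text{ covers $a$ at $\gamma s$ or more indices}\}.
\]
We write $\Cov_\gamma^k$ for the $k$-fold iterate. Note that $\Cov_\gamma(\emptyset)=\emptyset$, and that $\Cov_\gamma(S)$ need not contain $S$.

\begin{lemma}[Monotonicity and Unions]\label{lem:rules}
Let $k,t\ge1$ be integers.
\begin{enumerate}
\item If $S\subseteq S'$ and $\gamma\ge\gamma'$, then $\Cov^k_\gamma(S)\subseteq\Cov^k_{\gamma'}(S')$.
\item If $S\subseteq S_1\cup\dots\cup S_r$ with $1\le r\le t$, then $\Cov^k_{t\gamma}(S)\subseteq\Cov^k_\gamma(S_1)\cup\dots\cup\Cov^k_\gamma(S_r)$.
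\end{enumerate}
\end{lemma}
\begin{proof}
For $k=1$, Part~1 is immediate from the definition. For Part~2, each index at which $S$ covers $a$ is an index at which some $S_j$ covers $a$. If there are at least $t\gamma s$ such indices, one of the sets $S_j$ accounts for at least $\gamma s$ of them. Both parts follow for larger $k$ by applying the case $k=1$ to the inclusion for $k-1$.
\end{proof}

For an integer $D\ge1$ and a real $B>1$, we call $h_1,\dots,h_s$ \emph{$(D,B,\gamma)$-shrinking} if
\[
|\Cov_\gamma(S)|\le|S|/B\qquad\text{for all $S\subseteq[m]$ with $|S|\le D$.}
\]

\begin{lemma}[Shrinking Families]\label{lem:shrink}
For all $m\ge2$, $D\ge1$, $B>1$ and $\gamma\in(0,1]$, there is a $(D,B,\gamma)$-shrinking family with
\[
s=\big\lceil 2(B+3)\gamma^{-1}\log m\big\rceil\qquad\text{and}\qquad q=\big\lceil 8eD/\gamma\big\rceil .
\]
\end{lemma}
\begin{proof}
Choose all values $h_i(a)$ independently and uniformly from $[q]$. Suppose that a set $S$ of size $\ell\le D$ violates the condition. Then $\ell\ge1$, and there is a set $U\subseteq\Cov_\gamma(S)$ of size $u=\lfloor\ell/B\rfloor+1$. We have $u\le\ell<Bu$.

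Fix sets $S$ and $U$ of these sizes. Order $S\cup U$ so that $S\setminus U$ comes first. Call $(a,i)\in U\times[s]$ a \emph{repeat} if $h_i(a)=h_i(b)$ for some $b\in S\cup U$ that precedes $a$.

We claim that
\begin{equation}\label{eq:repeats}
U\subseteq\Cov_\gamma(S)\quad\Longrightarrow\quad\text{there are at least $\gamma su/2$ repeats.}
\end{equation}
Fix $i$, and partition $S\cup U$ into classes by the value of $h_i$. Consider a class that contains $c\ge1$ elements of $U$ covered by $S$ at index $i$. At most one of them is first in the class, so they give at least $c-1$ repeats. The class also has at least two elements, and its last element lies in $U$, so it gives at least one repeat. Since $\max\{c-1,1\}\ge c/2$, summing over classes and indices proves \eqref{eq:repeats}.

Expose the random values in the chosen order. Conditioned on all previously exposed values, each of the $su$ pairs is a repeat with probability at most $(\ell+u)/q\le2D/q$. With $r=\lceil\gamma su/2\rceil$, it follows that
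\[
\Pr[U\subseteq\Cov_\gamma(S)]\le\binom{su}{r}\Big(\frac{2D}{q}\Big)^r\le\Big(\frac{4eD}{\gamma q}\Big)^r\le2^{-r}\le m^{-(B+3)u}.
\]
For a given $\ell$, there are at most $m^{\ell+u}\le m^{(B+1)u}$ pairs $(S,U)$. Hence some set of size $\ell$ violates the condition with probability at most $m^{-2}$. There are at most $m$ values of $\ell$, so the total failure probability is at most $1/m<1$.
\end{proof}

The family depends only on global parameters. All nodes can therefore agree on it without communication, by taking the lexicographically first one.

\subsection{Safe Orientations}

An orientation $\Ori$ of $G$ assigns to each node $v$ its set $\Ori(v)$ of outneighbors. For each edge $\{u,v\}$, exactly one of $u\in\Ori(v)$ and $v\in\Ori(u)$ holds. Let $\Ori[v]=\Ori(v)\cup\{v\}$. We call $\Ori$ \emph{$(k,\gamma)$-safe} if
\[
\varphi(v)\notin\Cov^k_\gamma\big(\varphi(\Ori[v])\big)\qquad\text{for every node $v$.}
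\]
We refer to $k$ as the \emph{depth}. The next two lemmas describe where the algorithm starts and where it has to arrive.

\begin{lemma}[Initial Safety]\label{lem:start}
If the family is $(\beta+1,B,\gamma)$-shrinking and $B^k>\beta+1$, then every orientation of outdegree at most $\beta$ is $(k,\gamma)$-safe.
\end{lemma}
\begin{proof}
The set $\varphi(\Ori[v])$ has at most $\beta+1$ elements, and each application of $\Cov_\gamma$ divides the size by at least $B$. After $k$ applications the size is less than $1$, so the set is empty.
\end{proof}

\begin{lemma}[Choosing a Color]\label{lem:finish}
Let $\Ori$ be $(1,1)$-safe, and suppose that every node $v$ knows $\varphi(v)$ and $\varphi(\Ori(v))$. Then a proper coloring with $sq$ colors can be computed without communication.
\end{lemma}
\begin{proof}
By safety, there is an index $i$ at which $\varphi(\Ori[v])$ does not cover $\varphi(v)$. Node $v$ outputs $(i,h_i(\varphi(v)))$. Let $u\in\Ori(v)$. Since $\varphi$ is proper, $\varphi(u)\ne\varphi(v)$, and hence $h_i(\varphi(u))\neq h_i(\varphi(v))$. So the output of $v$ is not a candidate of $\varphi(u)$, and the two outputs differ.
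\end{proof}

\subsection{Warmup: One Round}

Take $k=\gamma=1$, $D=\beta+1$ and $B=2D$. Lemma~\ref{lem:shrink} gives $s=O(\beta\log m)$ and $q=O(\beta)$, and the input orientation is $(1,1)$-safe by Lemma~\ref{lem:start}. After one round of exchanging input colors, Lemma~\ref{lem:finish} yields $O(\beta^2\log m)$ colors. This is Linial's reduction \cite{Lin92}, in its oriented form \cite{BE10}, and it needs no bound on $\theta$. With a larger initial depth $k$ we can afford a smaller $B$, and therefore fewer candidates. It remains to reduce the depth.

\section{Color Reduction by Reorientation}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Throughout, $\Ori_0$ is the input orientation. Thus $|\Ori_0(v)|\le\beta$, and $G[\Ori_0(v)]$ has independence number at most $\theta$, for every $v$. The orientations computed later need not have either property.

\subsection{Algorithm}\label{sec:alg}

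Recall that $t=\lfloor2\theta\ln\beta\rfloor+3$. For $j=0,\dots,T$, define
\[
k_j=2^{T-j}\qquad\text{and}\qquad\gamma_j=t^{\,j-T}.
\]
Let $D=\beta+1$ and $B=2D^{1/k_0}$, and fix a $(D,B,\gamma_0)$-shrinking family from Lemma~\ref{lem:shrink}.

In the \textbf{first round}, every node sends its input color to all its neighbors. Then there is \textbf{one round for each} $j=0,\dots,T-1$, which computes an orientation $\Ori_{j+1}$. For every input arc from $x$ to $y$, that is, for $y\in\Ori_0(x)$, node $y$ tests whether
\begin{equation}\label{eq:rule}
\varphi(x)\in\Cov^{k_{j+1}}_{\gamma_j}\big(\varphi(\Ori_j[y])\big)
\end{equation}
and sends the answer to $x$. If \eqref{eq:rule} holds, the edge points from $y$ to $x$ in $\Ori_{j+1}$. Otherwise it points from $x$ to $y$. \textbf{Finally}, the nodes choose their colors by applying Lemma~\ref{lem:finish} to $\Ori_T$.

Note that the rule always starts from the \emph{input} direction of an edge. The orientation $\Ori_j$ enters only through the test \eqref{eq:rule}.

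\subsection{Halving the Depth}

The following lemma is the only place where independence numbers are used.

\begin{lemma}[Few Outneighborhoods Suffice]\label{lem:dom}
Let $\Ori$ be any orientation of $G$, let $v$ be a node, and let $Y\subseteq\Ori_0(v)$. There is a set $Z\subseteq Y$ with $|Z|\le t-2$ and $Y\subseteq\bigcup_{y\in Z}\Ori[y]$.
\end{lemma}
\begin{proof}
Let $R\subseteq Y$ be nonempty. The graph $G[R]$ has independence number at most $\theta$. By Tur\'an's theorem, its average degree is at least $|R|/\theta-1$. Each of its edges is outgoing at exactly one endpoint, so the average of $|\Ori[y]\cap R|$ over $y\in R$ is at least
\[
1+\frac12\Big(\frac{|R|}{\theta}-1\Big)\ge\frac{|R|}{2\theta}.
\]
Start with $R=Y$. While $R$ is nonempty, pick a node $y\in R$ that attains this bound, add it to $Z$, and delete $\Ori[y]$ from $R$. After $r$ steps we have $|R|\le\beta e^{-r/(2\theta)}$. This is less than $1$ for $r=\lfloor2\theta\ln\beta\rfloor+1=t-2$.
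\end{proof}

The set $Z$ is used only in the analysis. No node has to compute it.

\begin{lemma}[Halving]\label{lem:halve}
Let $0\le j<T$. If $\Ori_j$ is $(k_j,\gamma_j)$-safe, then $\Ori_{j+1}$ is $(k_{j+1},\gamma_{j+1})$-safe.
\end{lemma}
\begin{proof}
Write $k=k_{j+1}$ and $\gamma=\gamma_j$, so that $k_j=2k$ and $\gamma_{j+1}=t\gamma$. Fix a node $v$. Call a set $X$ of nodes \emph{harmless} if $\varphi(v)\notin\Cov^k_\gamma(\varphi(X))$. We cover $\Ori_{j+1}[v]$ by at most $t$ harmless sets. We have
\[
\Ori_{j+1}[v]=\{v\}\cup A\cup Y,
\]
where $A$ consists of the tails of the input arcs into $v$ that were reversed, and $Y\subseteq\Ori_0(v)$ consists of the heads of the input arcs out of $v$ that were not reversed.

\smallskip
\textbf{The node itself.} Since $\gamma\ge\gamma_0$ and the family is shrinking, $|\Cov_\gamma(\{\varphi(v)\})|\le1/B<1$. This set and all its further iterates are empty, so $\{v\}$ is harmless.

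\smallskip
\textbf{The reversed arcs.} Each $x\in A$ passed the test \eqref{eq:rule} at $v$. Hence $\varphi(A)\subseteq\Cov^k_\gamma(\varphi(\Ori_j[v]))$, and Lemma~\ref{lem:rules}(1) gives
\[
\Cov^k_\gamma(\varphi(A))\subseteq\Cov^{2k}_\gamma\big(\varphi(\Ori_j[v])\big).
\]
The right side does not contain $\varphi(v)$, because $\Ori_j$ is $(2k,\gamma)$-safe. So $A$ is harmless.

\smallskip
\textbf{The remaining arcs.} For each $y\in Y$, node $v$ failed the test \eqref{eq:rule} at $y$. This says precisely that $\Ori_j[y]$ is harmless. By Lemma~\ref{lem:dom} applied to $\Ori_j$, at most $t-2$ of these sets cover $Y$.

\smallskip
Altogether, $\Ori_{j+1}[v]$ is contained in a union of at most $t$ harmless sets. By Lemma~\ref{lem:rules}(2), $\varphi(v)\notin\Cov^k_{t\gamma}(\varphi(\Ori_{j+1}[v]))$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
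We have $B^{k_0}=2^{k_0}D>\beta+1$, so $\Ori_0$ is $(k_0,\gamma_0)$-safe by Lemma~\ref{lem:start}. By $T$ applications of Lemma~\ref{lem:halve}, $\Ori_T$ is $(k_T,\gamma_T)$-safe, and $k_T=\gamma_T=1$. Lemma~\ref{lem:finish} gives a proper coloring with
\[
sq=O\big(B\gamma_0^{-1}\log m\big)\cdot O\big(D\gamma_0^{-1}\big)=O\big(\beta^{1+2^{-T}}t^{2T}\log m\big)
\]
colors.

After the first round, every node knows the input colors of its neighbors. If $y$ also knows $\Ori_j(y)$, it can evaluate \eqref{eq:rule} for all its incoming input arcs. One bit per edge then tells both endpoints the direction of the edge in $\Ori_{j+1}$. So the algorithm takes $T+1$ rounds and sends the claimed messages.
\end{proof}

\section{Applications: Near-Linear Palettes in $O(\logstar n)$ Rounds}\label{sec:apps}

We use two known facts for the initial coloring. An $O(\Delta^2)$-coloring can be computed in $\frac12\logstar n+O(1)$ rounds in LOCAL \cite{SV93}. Given an orientation of outdegree at most $\beta$, an $O(\beta^2)$-coloring can be computed in $O(\logstar n)$ rounds in CONGEST \cite{Lin92,BE10}.

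\begin{proof}[Proof of Theorem~\ref{thm:bni}]
Compute a coloring $\varphi$ with $m=O(\Delta^2)$ colors, and orient each edge towards its endpoint of larger color. Nodes learn this orientation in the first round of Theorem~\ref{thm:main}, which is before they need it. The theorem applies with $\beta=\Delta$ and $t=O(\theta\log\Delta)$. In $T+1$ additional rounds, it gives
\begin{equation}\label{eq:palette}
O\big(\Delta^{1+2^{-T}}\,t^{2T}\log\Delta\big)
\end{equation}
colors, using messages of $O(\log\Delta)$ bits.

For Part~1, take $T=\lceil\log(2/\eps)\rceil$ and $\delta=\eps/(8T)$. Then $\Delta^{2^{-T}}\le\Delta^{\eps/2}$. Under either hypothesis on $\theta$ we have $\theta^{2T}=O(\Delta^{\eps/4})$. The remaining factor is polylogarithmic in $\Delta$ for fixed $\eps$, so \eqref{eq:palette} is $O(\Delta^{1+\eps})$.

For Part~2, we have $\log t=o(\log\Delta)$. Take $T=\min\{\logstar\Delta,\lfloor\sqrt{\log\Delta/\log t}\rfloor\}$. Then $T\to\infty$ as $\Delta\to\infty$, and $T\log t\le\sqrt{\log\Delta\cdot\log t}=o(\log\Delta)$. So \eqref{eq:palette} is $\Delta^{1+o(1)}$. Also $T\le\logstar n$.

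For Part~3, take $T=\lceil\log\log\Delta\rceil$, for which $\Delta^{2^{-T}}\le2$.
\end{proof}

The next application uses the fact that Theorem~\ref{thm:main} places no restriction on inneighbors.

\begin{corollary}\label{cor:disks}
Fix $\eps>0$ and a dimension $d$. Let $G$ have clique number at most $\omega$, where $\omega\ge2$ is known to the nodes. In each of the following cases, $G$ can be colored with $O(\omega^{1+\eps})$ colors in $O(\logstar n)$ rounds in LOCAL.
\begin{enumerate}
\item $G$ is the intersection graph of closed balls in $\mathbb R^d$, and each node knows the radius of its ball.
\item $G$ is chordal, and its edges are oriented along a perfect elimination ordering.
\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to have an orientation in which every outneighborhood is a union of $c=O(1)$ cliques. Then we can take $\theta=c$ and $\beta=c\omega$, compute an $O(\beta^2)$-coloring, and apply Theorem~\ref{thm:main} with $T=\lceil\log(2/\eps)\rceil$, as above. In the second case, the given orientation has $c=1$.

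In the first case, orient every edge towards the larger ball, and break ties by identifiers. This takes one round. Consider a ball of radius $r$, and place the origin at its center. The ball of an outneighbor meets it in some point $z$ and has radius at least $r$. It therefore contains a ball of radius $r$ that contains $z$, and this smaller ball lies in $[-3r,3r]^d$. Every ball of radius $r$ contains a point of the grid $(r/\sqrt d)\,\mathbb Z^d$, and the cube contains at most $c=(6\sqrt d+1)^d$ grid points. The outneighbors whose balls contain a given grid point form a clique.
\end{proof}

The extra input in Corollary~\ref{cor:disks} cannot simply be omitted. Trees are both disk graphs and chordal graphs, and coloring unoriented trees with $O(1)$ colors takes $\Omega(\log n)$ rounds \cite{Lin92}.

\section{Discussion}\label{sec:discussion}

We end with three remarks and two questions.
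\begin{enumerate}
\item The identifiers can serve directly as the input coloring. For constant $\theta$ and $\eps$, this gives $O(\Delta^{1+\eps}\log n)$ colors in a constant number of rounds.
\item The reorientation does not aim to reduce outdegrees. A node may become responsible for many more edges than it had at the start. What improves is the position of the outneighbors' input colors relative to the fixed set system.
\item Each halving step multiplies the threshold by $t$, the number of harmless sets in the proof of Lemma~\ref{lem:halve}. The accumulated factor $t^{2T}$ is what keeps the palette above $O(\Delta)$ when the depth becomes logarithmic.
\end{enumerate}

\begin{itemize}
\item \textbf{Open Problem:} Can all graphs of bounded neighborhood independence be colored with $O(\Delta)$ colors in $O(\logstar n)$ rounds?
\item \textbf{Open Problem:} In the oriented setting of Theorem~\ref{thm:main}, is the exponent $1+2^{-\Theta(T)}$ necessary for $T$ rounds? We do not know this even when all outneighborhoods are cliques.
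\end{itemize}

\appendix
\section{Explicit Shrinking Families}\label{app:explicit}

Finding the family of Lemma~\ref{lem:shrink} by exhaustive search is slow. Lossless expanders provide an efficient substitute.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
For every constant $\alpha>0$, all integers $2\le L\le m$, and every $\eta\in(0,1)$, there is an explicit map $\Gamma:[m]\times[s]\to[q]$ with
\[
s=O\big((\eta^{-1}\log m\cdot\log L)^{1+1/\alpha}\big),\qquad q\le s^2L^{1+\alpha},
\]
such that $|\Gamma(W\times[s])|\ge(1-\eta)s|W|$ for every $W\subseteq[m]$ with $|W|\le L$.
\end{theorem}

\begin{lemma}\label{lem:explicit}
Let $m\ge2D$, and take $\Gamma$ from Theorem~\ref{thm:guv} with $L=2D$ and $\eta=\gamma/(2B+2)$. Then the functions $h_i(a)=\Gamma(a,i)$ are $(D,B,\gamma)$-shrinking.
\end{lemma}
\begin{proof}
Suppose not, and choose $S$, $U$, $\ell$ and $u$ as in the proof of Lemma~\ref{lem:shrink}. The set $W=S\cup U$ satisfies $|W|\le2D$ and $|W|<(B+1)u$. Its elements have at least $(1-\eta)s|W|$ distinct candidates in total. So the number of repeats is at most $\eta s|W|<\gamma su/2$, which contradicts \eqref{eq:repeats}.
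\end{proof}

Now let $\theta$ and $\eps\in(0,1)$ be constants, and let $m=\mathrm{poly}(\beta)$. We may assume $m\ge2D$ by adding unused input colors. Run the algorithm of Section~\ref{sec:alg} with the family of Lemma~\ref{lem:explicit}, using $\alpha=\eps/3$ and $T=\lceil\log(36/\eps^2)\rceil$. The correctness proof uses only the shrinking property, so it is unchanged.

We have $1/\eta=O(\beta^{1/k_0}t^T)$ with $k_0\ge36/\eps^2$. The palette therefore has size
\[
sq\le s^3(2D)^{1+\alpha}\le\beta^{1+\alpha+3(1+1/\alpha)/k_0}\,(\log 2\beta)^{O(1)}=O(\beta^{1+\eps}),
\]
because $3(1+1/\alpha)/k_0\le(12/\eps)\cdot(\eps^2/36)=\eps/3$. The values $h_i(a)$ can be tabulated in time $\mathrm{poly}(\beta)$, and each application of $\Cov_\gamma$ also takes time $\mathrm{poly}(\beta)$. The initial coloring can be computed with the explicit polynomial-based families of \cite{Lin92}.

\end{document}
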